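\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Hol}{\mathbf{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\ }
\newcommand{\stat}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\Proof}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{String topology by averaging the holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{0. Introduction.}
Fix a simply connected closed oriented manifold $M$ of dimension $n$, with
free loop space $LM$ and de Rham algebra $\La_M$. All coefficients are real.
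Chas and Sullivan \cite{CS} defined a product $\Cap$ on
$\bH_\bullet(LM):=H_{\bullet+n}(LM)$ by intersecting the base points of two
families of loops and concatenating the loops over the intersection. By the
work of Chen \cite{C} and Jones \cite{J} and Poincar\'e duality, this vector
space is the Hochschild cohomology of $\La_M$. The products agree as well:
\[
(\bH_\bullet(LM),\Cap)\cong
\left(\mathrm{Ext}^{-\bullet}_{\La_M\ot\La_M^{op}}(\La_M,\La_M),\
\mbox{Yoneda product}\right). \tag{$*$}
\]
This theorem goes back to Cohen and Jones \cite{CJ}; see also \cite{Mo}.

Merkulov \cite{Me} proved it in a stronger ``brane'' form. Let $f:Z\to M$ be
a smooth map from a closed oriented $p$-dimensional manifold, not necessarily
simply connected. Let $L_f=Z\times_M LM$ and
$\bH_\bullet(L_f):=H_{\bullet+p}(L_f)$. Then there are isomorphisms of algebras
\[
(\bH_\bullet(L_f),\Cap)\ \cong\ H^{-\bullet}(\La_Z\ot\R\la X\ra,d_f)\ \cong\
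\Hoch^{-\bullet}(\La_M,\La_Z). \tag{$**$}
\]
Here $\R\la X\ra$ is Chen's free differential graded (dg) algebra on the
shifted reduced homology of $M$, and $d_f$ is twisted by his formal power
series connection. Moreover, if $f$ is an embedding, restriction of forms
corresponds to the intersection map $\bH_\bullet(LM)\to\bH_\bullet(L_f)$.

\bigskip

We give a short proof of all these statements. The holonomy of a family of
loops, pushed forward to $Z$, is a current. Averaging it over small
displacements of the family turns it into a smooth form. By Fubini's theorem,
restricting this form amounts to intersecting the family. Since holonomy is
multiplicative under concatenation, the comparison of products then takes one
line.

The holonomy isomorphism itself is, up to signs, that of \cite{Me}. There its
multiplicativity is obtained by passing the Thom form of the diagonal through
a series of homotopy operators; Proposition~6.1 below replaces all of this.
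Two further ingredients of \cite{Me} are no longer needed. Chen's theorem on
the based loop space comes out of the proof, and no algebraic comparison of
the last two terms of $(**)$ is required, because one argument identifies each
of them with the first.

Other proofs in characteristic zero use dg Lie models \cite{FTV}, Poincar\'e
duality models \cite{FT}, or shriek maps in derived categories \cite{KMN}; the
last of these also treats simply connected branes. The short argument in
\cite{F} compares the products on the $E_2$ terms of spectral sequences, which
by itself identifies only associated graded algebras. Closest to our method is
Irie's theory of de Rham chains \cite{Ir}, based on a proposal of Fukaya, where
chains are forms on spaces that submerse onto the base. We borrow this idea,
but thicken a single cycle, so we have no new homology theory to construct and
compare with singular homology. The averaging is a version of de Rham's
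regularization of currents \cite{dR}.

\bigskip

Sections 1--3 set up the product, the connections and the Hochschild complex.
Sections 4 and 5 show that holonomy is a linear isomorphism. Section 6 contains
the averaging argument, and Section 7 deduces $(*)$ and $(**)$.

\sect{1. Families of loops.}
Manifolds are smooth and without boundary. For a smooth map
$F=(f_0,f_1):Y\to M\times M$ put
\[
P_F:=\{(y,\ga)\in Y\times C^\infty([0,1],M)\mid
\ga(0)=f_0(y),\ \ga(1)=f_1(y)\}.
\]
This is a fibration over $Y$. We take $L_f:=P_{(f,f)}$, since allowing a corner
at the base point does not change the homotopy type. Paths are reparametrized
to be stationary near their ends before they are concatenated, so that the
concatenation $\star$ is smooth.

A {\em family} $\al=(g,\ga)$ in $P_F$, parametrized by a manifold or a simplex
$N$, consists of smooth maps $g:N\to Y$ and $\ga:[0,1]\times N\to M$ with
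$\ga_0=f_0g$ and $\ga_1=f_1g$. As usual, smooth approximation allows us to
replace continuous maps $N\to P_F$ by families and to compute homology with
smooth simplices. A family with $N$ closed and oriented is called a {\em cycle}.
The classes $[\al]$ of cycles span $H_\bullet(L_f)$, by the following classical
result.

\stat{1.1. Fact \cite{T}.} {\em The real homology of any space is spanned by
images of fundamental classes of closed oriented manifolds.}

\bigskip

Let $\al=(g,\ga)$ be a cycle in $L_f$ and $h:Y\to Z$ a smooth map from a closed
oriented manifold. After a homotopy of $\al$, the map $g$ is transversal to
$h$. The {\em intersection map} $h^!:\bH_\bullet(L_f)\to\bH_\bullet(L_{fh})$
sends $[\al]$ to the class of the family $\ga$ pulled back to $Y\times_ZN$.
Similarly, if $\al=(g,\ga)$ and $\al'=(g',\ga')$ are cycles with $g$ transversal
to $g'$, the {\em Chas--Sullivan product} is
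\[
[\al]\Cap[\al']=[\,\ga\star\ga'\ \mbox{parametrized by}\ N\times_ZN'\,].
\]
This is the definition of \cite{CS} in the form given by Chataur \cite{Cha}. It
agrees with the Pontrjagin--Thom definition, because the Thom class of the
diagonal in $Z\times Z$ pulls back to that of $N\times_ZN'$ in $N\times N'$.

We orient fibre products by the rule
$T(Y\times_ZN)\oplus TZ\cong(-1)^{p\dim Y}\,TN\oplus TY$, using the surjection
$dg-dh$ onto $TZ$. Thus $Z\times_ZN=N$ and, for any oriented manifold $S$,
\begin{equation}\label{or}
Y\times_Z(S\times Z)=S\times Y,\qquad
Y\times_Z(S\times N)=S\times(Y\times_ZN).
\end{equation}
Exchanging the roles of the two factors would multiply $a\Cap b$ by
$(-1)^{|a||b|}$. That convention gives an isomorphic algebra, through the sign
$(-1)^{k(k-1)/2}$ on $\bH_k$.

\sect{2. Formal power series connections and their transport.}
Let $R=\R\la x_1,x_2,\ldots\ra$ be a free graded algebra on generators of
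negative degree, finitely many in each degree. Let $I$ be the ideal they
generate and $V=I/I^2$. Let $\eth$ be a differential of degree one on the
algebra $R$ with $\eth I\subset I$, and write $D=d+\eth$ for the differential
of $\La_Y\ot R$.

\stat{2.1. Definition.} A {\em connection} is a degree one element
$\om\in\La_M\ot I$ with
\[
D\om+\om\om=0 .
\]
If $\om\equiv\sum_i e^i\ot x_i$ modulo $I^2$, this equation shows that the map
\[
e:V^*\longrightarrow\La_M/\R,\qquad x_i^*\longmapsto e^i,
\]
commutes with the differentials up to sign. We call $\om$ {\em admissible} if
$e$ induces an isomorphism in cohomology.

\stat{2.2. Example.} Let $e^i$ be closed forms representing a basis of
$H^{>0}(M)$, and let $|x_i|=1-|e^i|$. A {\em Chen connection} is a connection
with linear part $\sum e^i\ot x_i$ and with $\eth I\subset I^2$. Such pairs
$(\eth,\om)$ exist \cite{C}, and any one of them defines the middle term of
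$(**)$, with $R=\R\la X\ra$. They are admissible, since $V$ has zero
differential.

\bigskip

Given a connection and a map $F=(f_0,f_1):Y\to M\times M$, put
\[
d_Fs:=Ds+f_0^*(\om)\,s-(-1)^{|s|}s\,f_1^*(\om),\qquad s\in\La_Y\ot R .
\]
Then $d_F^2=0$. For $F=(f,f)$ we write $d_f$; this is a derivation. A manifold
mapping to $Y$ is given the differential of the composite map to $M\times M$,
and we omit pull-backs from the notation when they are clear.

For a family $\al=(g,\ga)$ in $P_F$ write $\ga^*\om=\om_t+dt\,\beta_t$ with
$\om_t,\beta_t\in\La_N\ot I$, and solve
\[
\dot T_t=T_t\beta_t,\qquad T_0=1 .
\]
At each point of $N$ this is a linear equation in a finite dimensional space.
The degree zero element $T_\al:=T_1$ of $\La_N\ot R$ is Chen's {\em transport}
$1+\int\om+\int\om\om+\cdots$. It is congruent to $1$ modulo $I$ and commutes
with pull-back along maps $N'\to N$. The next lemma is due to Chen \cite{C};
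compare also \cite{Ig}.

\stat{2.3. Lemma.} (i) {\em The transport is invariant under reparametrization,
equals $1$ on constant paths, and satisfies
$T_{\ga\star\ga'}=T_\ga T_{\ga'}$.}

(ii) $d_FT_\al=0$.

\Proof Part (i) follows from uniqueness of solutions of the equation for $T_t$.
For (ii), the $dt$ component of $D\om+\om\om=0$ pulled back by $\ga$ is
$\dot\om_t=D\beta_t+\om_t\beta_t-\beta_t\om_t$. It follows that
$U_t:=DT_t+\om_0T_t-T_t\om_t$ satisfies $\dot U_t=U_t\beta_t$. As $U_0=0$, we
get $U_1=0$. \qed

\sect{3. A model for Hochschild cohomology.}
The last term of $(**)$ also comes from an admissible connection.

\stat{3.1. Proposition.} {\em There is an admissible connection on $M$ for
which $H^\bullet(\La_Z\ot R,d_f)\cong\Hoch^\bullet(\La_M,\La_Z)$ as algebras,
naturally in $f:Z\to M$.}

\Proof As $M$ is compact and simply connected, its Sullivan minimal model is a
quasi-isomorphism of dg algebras $\rho:A\to\La_M$ with $A^0=\R$, $A^1=0$ and
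each $A^j$ finite dimensional \cite[Proposition 12.2]{FHT}. Let
$BA=\bigoplus_{k\geq0}(A^{>0}[1])^{\ot k}$ be the bar construction, and let $R$
be its graded dual. Then $R$ is as in Section 2, and $\La_Y\ot R$ is the
convolution dg algebra $\Hom(BA,\La_Y)$. Let $\om$ be the universal twisting
cochain $BA\to A$ followed by $\rho$. The twisting cochain equation says that
$\om$ is a connection. It is admissible because $e$ is, up to sign and shift,
$\rho:A^{>0}\to\La_M/\R$.

By definition, $(\Hom(BA,\La_Z),d_f)$ is the normalized Hochschild complex of
$A$ with values in $\La_Z$, and convolution is the cup product. As always, it
is a quasi-isomorphic dg subalgebra of the full Hochschild complex (see e.g.\
\cite[\S2.5]{Ir}). Finally, restriction along $\rho$ maps the full complex of
$\La_M$ to that of $A$ and preserves cup products. It is a quasi-isomorphism,
since it is one on each graded piece of the complete filtration by the number
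of arguments. \qed

From now on $\om$ is an arbitrary admissible connection.

\sect{4. Holonomy map.}
For $F:Y\to M\times M$ let $K(Y)$ be the graded space $\Hom(R,\La_Y)$, which
vanishes in negative degrees. We regard its elements as the left
$\La_Y$-linear maps $\La_Y\ot R\to\La_Y$, by the rule
$\la\phi\ot r,\eta\ra:=\phi\wedge\eta(r)$. Define a differential $\delta$ on
$K(Y)$ by
\begin{equation}\label{leib}
d\la s,\eta\ra=\la d_Fs,\eta\ra+(-1)^{|s|}\la s,\delta\eta\ra .
\end{equation}
Thus {\em a cocycle of $K(Y)$ is the same thing as a left $\La_Y$-linear map
$\La_Y\ot R\to\La_Y$ which intertwines $d_F$ and $d$}.

The subcomplexes $K_k(Y):=\{\eta\mid\eta(I^{k+1})=0\}$ form a filtration which
is finite in each degree. The connection drops out of the quotients:
\begin{equation}\label{gr}
K_k(Y)/K_{k-1}(Y)=\Hom(V^{\ot k},\La_Y),
\end{equation}
with the differential induced by those of $V$ and $\La_Y$.

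\stat{4.1. Lemma.} {\em Let $F=(\Id,m):M\to M\times M$, with $m$ constant. Then
the cohomology of $K(M)$ is one-dimensional, spanned by the augmentation
$\epsilon:R\to\R\subset\La_M$.}

\Proof Write $\om=\sum_w\om_w\ot w$, the sum being over non-empty words. Each
$\om_w$ has positive degree, so $m^*\om=0$ and (\ref{leib}) reads
\[
(-1)^{|r|}(\delta\eta)(r)=d\eta(r)-\eta(\eth r)-\sum\nolimits_w\om_w\wedge\eta(wr).
\]
Hence the maps $\eta$ with $\eta(I^{k+1})=0$ and $\eta(I^k)\subset\R$ form a
subcomplex $G_k$. These subcomplexes increase with $k$, exhaust $K(M)$, and
start with $G_0=\R\epsilon$. For $k\geq1$, recording the values on words of
lengths $k$ and $k-1$ gives
\[
G_k/G_{k-1}=(V\ot V^{\ot(k-1)})^*\ \oplus\ \Hom(V^{\ot(k-1)},\La_M/\R).
\]
Here only the linear parts of $\eth$ and $\om$ survive, and the sum over $w$
becomes $\sum_ie^i\,\eta(x_ir)$. So, up to signs, this quotient is the cone of
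$e$ tensored with the complex $(V^{\ot(k-1)})^*$. It is acyclic because $\om$
is admissible. \qed

By Lemma~2.3(ii), (\ref{leib}) and Stokes' theorem, there is a chain map to
smooth singular cochains,
\[
Hol^*:K(Y)\longrightarrow C^\bullet(P_F),\qquad
Hol^*(\eta)(\al):=\int_{\Delta^k}\la T_\al,\eta\ra
\quad\mbox{for}\ \al:\Delta^k\to P_F .
\]
The following theorem is essentially Chen's. We prove it by the lowest degree
argument behind Zeeman's comparison theorem \cite{Z}.

\stat{4.2. Theorem.} {\em The map $Hol^*$ is a quasi-isomorphism for every
$F:Y\to M\times M$.}

\Proof Let $Q(Y)$ be the cone of $Hol^*$. It is a contravariant functor of the
manifold $Y$ over $M\times M$, and vanishes in degrees below $-1$. If $U$ is
contractible and $y\in U$, then $Q(U)\to Q(y)$ is a quasi-isomorphism. Indeed,
this holds for $K$ by (\ref{gr}) and the Poincar\'e lemma, and for singular
cochains because $P_F\to Y$ is a fibration. So $U\mapsto H^j(Q(U))$ is a local
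system $\mathcal H^j$ on a good cover of $Y$, with stalks $H^j(Q(y))$. The
Mayer--Vietoris resolutions of forms and of singular cochains for this cover
\cite[\S\S8, 15]{BT} give a spectral sequence
\[
E_2^{i,j}=H^i(Y,\mathcal H^j)\ \Longrightarrow\ H^{i+j}(Q(Y)).
\]
It therefore suffices to show that $Q(y)$ is acyclic. This complex depends only
on the point $F(y)\in M\times M$, so we may take $Y=M$ and $F=(\Id,m)$ with $m$
arbitrary.

In that case $P_F$ is contractible and $Hol^*(\epsilon)=1$, so $Q(M)$ is
acyclic by Lemma~4.1. Suppose that some $\mathcal H^j$ is non-zero, and take
the least such $j$. Since $M$ is simply connected, $\mathcal H^j$ is constant,
and $E_2^{0,j}\neq0$. No differential enters this group, and those leaving it
land in rows which vanish. Hence $H^j(Q(M))\neq0$, a contradiction. \qed

\sect{5. Poincar\'e duality.}
We return to $f:Z\to M$ and $F=(f,f)$.

\stat{5.1. Lemma.} {\em The formula $\int_Z\la\xi,\eta\ra$ defines a perfect
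pairing of finite dimensional spaces $H^{p-k}(\La_Z\ot R,d_f)$ and
$H^k(K(Z))$.}

\Proof By (\ref{leib}) and Stokes' theorem, the formula defines a map
$\La_Z\ot R\to K(Z)^*$ which commutes with the differentials up to sign. It
sends $\La_Z\ot I^j$ to the annihilator of $K_{j-1}(Z)$, and both filtrations
are finite in each degree. By (\ref{gr}), the induced map of quotients is
ordinary Poincar\'e duality $\La_Z\to\La_Z^*$ tensored with $V^{\ot j}$. This
is a quasi-isomorphism of complexes with finite dimensional cohomology in each
degree, so the same is true of the original map. \qed

Combining this with Theorem~4.2 gives the following.

\stat{5.2. Corollary.} {\em There is a linear isomorphism
$\Hol:\bH_\bullet(L_f)\to H^{-\bullet}(\La_Z\ot R,d_f)$ with the following
property. For a cycle $\al$ parametrized by $N$, a cocycle $\xi$ represents
$\Hol[\al]$ if and only if}
\begin{equation}\label{hol}
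\int_Z\la\xi,\eta\ra=\int_N\la T_\al,\eta\ra
\qquad\mbox{\em for all cocycles }\eta\in K(Z).
\end{equation}

\sect{6. Averaging a cycle.}
Let $q:W\to Y$ be a submersion of oriented manifolds. Orient its fibres so that
$W$ is locally $(\mbox{fibre})\times Y$, and let $q_!$ be integration of
compactly supported forms along the fibres. Then
$\int_Yq_!\sigma\wedge\phi=\int_W\sigma\wedge q^*\phi$, and $q_!$ commutes with
base change. It also commutes, with the Koszul sign, with $d$ and with
multiplication by forms on $Y$. Extended to $R$-valued forms, it therefore
takes $d_f$-cocycles to $d_f$-cocycles.

\stat{6.1. Proposition.} {\em Let $\al=(g,\ga)$ be a cycle in $L_f$
parametrized by $N$, and let $\xi$ represent $\Hol[\al]$. Let $h:Y\to Z$ be a
smooth map from a closed oriented manifold, transversal to $g$. Then, for every
cocycle $\eta\in K(Y)$,}
\begin{equation}\label{res}
\int_Y\la h^*\xi,\eta\ra=\int_{Y\times_ZN}\la T_\al,\eta\ra .
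\end{equation}

\Proof The left hand side depends only on the class of $\xi$, so we may choose
the representative. Take vector fields $v_1,\ldots,v_l$ which span every
tangent space of $Z$. For $b\in\R^l$ let $\varphi_b$ be the time one flow of
$\sum b_iv_i$. By compactness, if $B\subset\R^l$ is a small open ball about
$0$, then
\[
\tilde g:B\times N\longrightarrow Z,\qquad \tilde g(b,x)=\varphi_b(g(x)),
\]
is a submersion and each $\tilde g(b,\cdot)$ is transversal to $h$. Conjugate
the loop $\ga(\cdot,x)$ by the path $t\mapsto f\tilde g(tb,x)$. This gives a
family in $L_f$ parametrized by $B\times N$ and lying over $\tilde g$. Its
transport $\tilde T$ is a cocycle, and equals $T_\al$ on $\{0\}\times N$, by
Lemma~2.3. Choose a compactly supported top degree form $\theta$ on $B$ with
integral $1$, and put
\[
\xi_\al:=\tilde g_!(\theta\,\tilde T).
\]
This is a cocycle of $\La_Z\ot R$.

Let $W=Y\times_Z(B\times N)$, with projection $q:W\to Y$. By transversality,
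$W\to B$ is a proper submersion, with fibre $W_0=Y\times_ZN$ over $0$. The form
$\la\tilde T,\eta\ra$ on $W$ is closed, so it has the same integral over every
fibre $W_b$. Base change and Fubini's theorem, with the orientations
(\ref{or}), now give
\[
\int_Y\la h^*\xi_\al,\eta\ra=\int_Y\la q_!(\theta\,\tilde T),\eta\ra
=\int_W\theta\wedge\la\tilde T,\eta\ra=\int_{W_0}\la T_\al,\eta\ra .
\]
This is (\ref{res}) for $\xi_\al$. The same computation applies with $h$
replaced by $\Id_Z$, which is transversal to every map. It then gives
(\ref{hol}), so $\xi_\al$ does represent $\Hol[\al]$. \qed

\sect{7. Compatibility with products.}
We can now prove the main result.

\stat{7.1. Theorem.} {\em For every admissible connection on $M$ and every
smooth map $f:Z\to M$ from a closed oriented manifold,
\[
\Hol:(\bH_\bullet(L_f),\Cap)\longrightarrow H^{-\bullet}(\La_Z\ot R,d_f)
\]
is an isomorphism of algebras. For every smooth map $h:Y\to Z$ of closed
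oriented manifolds, $\Hol\circ h^!=h^*\circ\Hol$.}

\Proof The map is bijective by Corollary~5.2, and the last assertion follows by
comparing (\ref{res}) with (\ref{hol}). Let $\al=(g,\ga)$ and $\al'=(g',\ga')$
be transversal cycles, parametrized by $N$ and $N'$. Let $\xi$ and $\xi'$
represent $\Hol[\al]$ and $\Hol[\al']$, and let $\eta\in K(Z)$ be a cocycle.
Since $d_f$ is a derivation, $\xi'$ is a cocycle, and $T_\al$ is a cocycle of
degree zero, the maps
\[
s\mapsto\la s\,\xi',\eta\ra\qquad\mbox{and}\qquad
s\mapsto\la T_\al\,s,g^*\eta\ra
\]
are cocycles of $K(Z)$ and $K(N)$ respectively. Apply (\ref{hol}) to $\al$ and
the first of them. Then apply (\ref{res}) to $\al'$ and the second, with $h=g$.
We obtain
\[
\int_Z\la\xi\,\xi',\eta\ra=\int_N\la T_\al\,g^*\xi',\eta\ra
=\int_{N\times_ZN'}\la T_\al T_{\al'},\eta\ra .
\]
By Lemma~2.3(i), $T_\al T_{\al'}$ is the transport of the cycle $\ga\star\ga'$
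which defines $[\al]\Cap[\al']$. By (\ref{hol}), then, $\xi\xi'$ represents
$\Hol([\al]\Cap[\al'])$. \qed

\stat{7.2. Corollary.} {\em The algebra isomorphisms $(*)$ and $(**)$ hold, the
latter for every Chen connection. Under $(**)$ the intersection map
$f^!:\bH_\bullet(LM)\to\bH_\bullet(L_f)$ corresponds to $f^*$.}

\Proof Apply Theorem~7.1 to a Chen connection and to the connection of
Proposition~3.1. This gives $(**)$, and the last assertion of that theorem,
applied to $f:Z\to M$ as a map of manifolds over $M$, gives the statement about
$f^!$. The case $f=\Id_M$ is $(*)$, because the bar resolution identifies the
Yoneda algebra of the bimodule $\La_M$ with its Hochschild cohomology algebra.
\qed

\stat{7.3. Remark.} When $Z$ is a point, Theorem~7.1 is Chen's description of
the Pontrjagin algebra $H_\bullet(\Omega M)$ as the homology of
$(\R\la X\ra,\eth)$, up to the sign convention discussed in Section 1. When
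$Z=M$, the bimodule quasi-isomorphism $\La_M[n]\to\La_M^*$ turns $(*)$ into the
Jones isomorphism
$H_\bullet(LM)\cong\mathrm{Ext}^{-\bullet}_{\La_M\ot\La_M^{op}}(\La_M,\La_M^*)$.

\end{document}
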